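# New upper bounds for (b,k)-hashing and a proof of the Della Fiore–Costa–Dalai conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A code $C\subseteq[b]^n$ is a *$(b,k)$-hash code* if any $k$ distinct codewords take $k$ distinct values in some coordinate. Let $A(b,k,n)$ be the largest size of such a code, and let
$$R=R_{(b,k)}=\limsup_{n\to\infty}\tfrac1n\log A(b,k,n).$$
Throughout, $b\ge k\ge4$, $2\le j\le k-2$, and $\log=\log_2$. Put
$$p_t=\prod_{i=0}^{t-1}\Big(1-\frac ib\Big),\qquad L_j=\log\frac{b-j}{k-j-1},\qquad K_j=p_{j+1}L_j,\qquad \Lambda_j=\log\frac b{j-1}.$$

### Known results

- Fredman and Komlós [FK] and Körner and Marton [KM] proved $R\le K_j$. In particular, $R_{(k,k)}\le k!/k^{k-1}$.
- Blackburn and Wild [BW] proved $R\le(\log b)/(k-1)$, which is better for large $b$.
- Improving on Arikan [Ar], Dalai, Guruswami and Radhakrishnan [DGR] proved $R_{(4,4)}\le6/19\approx0.3158$.
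- Guruswami and Riazanov [GR] improved $k!/k^{k-1}$ for every $k\ge5$, and Costa and Dalai [CD] made this explicit. The relative gain is at most $e^{-k+O(\log k)}$.
- The main theorem of Della Fiore, Costa and Dalai [DCD] gives computer-assisted bounds for 39 pairs $(b,k)$. They showed that some of these are not tight, by an unspecified amount. They also conjectured that, for all $b,k,j$,
$$R\le\big(1/\Lambda_j+1/K_j\big)^{-1}.\tag{1}$$

See [LS, §1.1] for a recent account of the state of the art.

### New results

**Theorem 1.** Let $j=s+t$ with integers $s\ge2$ and $t\ge0$. Then
$$R\,2^{cR}\le K_j,\qquad\text{where } c=\frac{s(s-1)}{(b-t-1)\,p_t}.$$

**Corollary 2.** For every $k\ge4$,
$$R_{(k,k)}\le\Big(1-\frac8{k^3}\Big)\frac{k!}{k^{k-1}}.$$

This raises the relative gain over Fredman–Komlós from exponentially small to inverse polynomial. Even (1), with $j=k-2$, gives only an exponentially small gain.

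**Theorem 3.** The conjectured inequality (1) holds for all $b,k,j$. It is strict when $b<2j$.

For the next theorem, put
$$h_b(\gamma)=\gamma\log\frac{b-1}\gamma+(1-\gamma)\log\frac1{1-\gamma},\qquad \theta(\gamma)=\Big(\sqrt{1-\gamma}-\sqrt{\tfrac{\gamma}{b-1}}\Big)^2.$$

**Theorem 4.** For $0<\gamma<1-1/b$ we have $R\le\max\{h_b(\gamma),\ \theta(\gamma)K_2\}$. In particular,
$$R_{(4,4)}\le0.2846.$$

Indeed, $\gamma=0.0366$ gives $h_4(\gamma)\approx0.28449$ and $\frac38\theta(\gamma)\approx0.28454$. For $k=4$ and $b=5,6,7$, the choices $\gamma=0.0728,\ 0.103,\ 0.128$ give the bounds $0.522,\ 0.718,\ 0.883$. The previous bounds were $0.57303$ and $0.77709$ [DCD], and $0.93579$ [BW].

**Theorem 5.** The bounds marked "new" below hold. They improve the best previous numerical bound for each of the 39 pairs in the main theorem of [DCD].

| $(b,k)$ | old | new | $(b,k)$ | old | new | $(b,k)$ | old | new |
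|---|---|---|---|---|---|---|---|---|
| (5,5) | .16894 | **.1623** | (9,7) | .19054 | **.170** | (10,9) | .02773 | **.0265** |
| (6,5) | .34512 | **.334** | (10,7) | .27741 | **.242** | (11,9) | .05796 | **.0532** |
| (6,6) | .08475 | **.0810** | (11,7) | .36424 | **.315** | (12,9) | .09730 | **.0859** |
| (7,6) | .19897 | **.185** | (12,7) | .44850 | **.386** | (13,9) | .14332 | **.123** |
| (8,6) | .31799 | **.291** | (13,7) | .52902 | **.455** | (14,9) | .19382 | **.161** |
| (9,6) | .43237 | **.395** | (14,7) | .60538 | **.522** | (11,10) | .01321 | **.0128** |
| (10,6) | .53909 | **.495** | (8,8) | .01889 | **.0183** | (12,10) | .02978 | **.0281** |
| (11,6) | .63766 | **.592** | (9,8) | .05616 | **.0525** | (13,10) | .05342 | **.0486** |
| (12,6) | .71700† | **.684** | (10,8) | .10791 | **.0968** | (14,10) | .08332 | **.0731** |
| (13,6) | .74009† | **.702** | (11,8) | .16878 | **.147** | (13,11) | .01476 | **.0142** |
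| (14,6) | .76148† | **.7606** | (12,8) | .23451 | **.199** | (14,11) | .02815 | **.0264** |
| (7,7) | .04090 | **.0392** | (13,8) | .30214 | **.251** | (14,12) | .00712 | **.00695** |
| (8,7) | .10865 | **.100** | (14,8) | .36974 | **.304** | (15,13) | .00335 | **.00330** |

Old values are from [DCD], except those marked †, where [BW] is stronger.

The main new tool is a packing inequality for indefinite forms (Lemma 7). None of the proofs uses computer optimization. We do not improve [BW] when $b$ is very large compared with $k$.

## 2. Preliminaries

We may assume $R>0$. Fix a sequence of $(b,k)$-hash codes $C$ with $n\to\infty$ and $N=|C|=2^{(R+o(1))n}$. Let $f_i$ be the distribution of the $i$-th symbol of a uniform codeword.

Let $r(x_1,\dots,x_t)$ be the number of coordinates in which the words $x_1,\dots,x_t$ are pairwise different. For $t\le1$ it equals $n$. Put
$$W(x_1,\dots,x_j)=\mathbb E\,r(x_1,\dots,x_j,Y),\qquad Y\text{ uniform on }C.$$
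By Maclaurin's inequality, $t$ independent samples from a distribution on $[b]$ are distinct with probability at most $p_t$.

The following is the standard Hansel-type inequality [KM], with Nilli's proof [Ni].

**Lemma 6.** Uniformly over distinct $x_1,\dots,x_j\in C$, we have $W(x_1,\dots,x_j)\ge(1-o(1))(\log N)/L_j$.

*Proof.* In each coordinate where $x_1,\dots,x_j$ are pairwise different, independently keep a uniformly random set of $k-j-1$ of the $b-j$ unused symbols. Forbid the other unused symbols.

A word $y\in C\setminus\{x_1,\dots,x_j\}$ avoids all forbidden symbols with probability $2^{-L_jr(x_1,\dots,x_j,y)}$. By the hash property, at most $k-j-1$ such words do so simultaneously. Hence
$$\sum_y2^{-L_jr(x_1,\dots,x_j,y)}\le k-j-1,$$
and Jensen's inequality finishes the proof. ∎

Consequently, if random codewords $X_1,\dots,X_j$ are distinct with probability $1-o(1)$, then
$$\log N\le(1+o(1))\,L_j\,\mathbb E\,W(X_1,\dots,X_j).\tag{2}$$

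## 3. A packing inequality for indefinite forms

For squared Euclidean distance, the next lemma gives the exponent in the Blichfeldt–Rankin bound for spherical codes [Ra]. It assumes no definiteness, so we can apply it after fixing most of the codewords. By then only a small fraction of the coordinates matters.

**Lemma 7.** Let $V$ be a set of size $M$ and let $s\ge2$. Let $F:V^s\to\mathbb R$ be symmetric, equal to $0$ when two arguments coincide, and at least $d>0$ otherwise. For a probability vector $\nu$ on $V$, put
$$D_\nu(x,y)=\mathbb E\,F(x,y,Z_3,\dots,Z_s),\qquad P(\nu)=\nu^TD_\nu\nu,$$
where the $Z_i$ are independent with law $\nu$. Suppose every $D_\nu$ has at most $m$ negative eigenvalues. Then, for $\alpha>1$ and $1/M\le\varepsilon<1/\binom s2$,
$$P(\mathrm{unif})\ \ge\ d\Big(1-\tbinom s2\varepsilon\Big)\big(M\varepsilon^{\alpha/(\alpha-1)}\big)^{\frac{s(s-1)}{\alpha(m+1)}}.$$

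*Proof.* Fix $0<\tau<\frac{s(s-1)}{\alpha(m+1)}$. On the compact set of probability vectors with $\max\nu\le\varepsilon$, a union bound gives $P(\nu)\ge d':=d(1-\binom s2\varepsilon)$. Let $\nu$ minimize
$$G(\nu)=\ln P(\nu)+\frac\tau{\alpha-1}\ln\sum_x\nu(x)^\alpha$$
on this set. We claim that $\max\nu=\varepsilon$. Granting this,
$$\ln P(\mathrm{unif})-\tau\ln M=G(\mathrm{unif})\ge G(\nu)\ge\ln d'+\frac{\tau\alpha}{\alpha-1}\ln\varepsilon,$$
and the lemma follows on letting $\tau$ increase to its upper limit.

Suppose instead that $\max\nu<\varepsilon$. Restrict all vectors and matrices to the support of $\nu$. Write
$$D=D_\nu,\qquad P=P(\nu),\qquad S=\sum\nu^\alpha,\qquad \kappa=\frac{\tau\alpha P}{s(s-1)}.$$
If $\sum\xi=0$, then $\nu+\lambda\xi$ is feasible for small $|\lambda|$. The first derivative of $G$ in the direction $\xi$ therefore vanishes:
$$\frac sP\,\xi^TD\nu=-\frac{\tau\alpha}{(\alpha-1)S}\sum\nu^{\alpha-1}\xi.\tag{3}$$
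The second derivative is nonnegative. It equals
$$\frac{s(s-1)}P\xi^TD\xi+\frac{\tau\alpha}S\sum\nu^{\alpha-2}\xi^2-\Big(\frac{s\,\xi^TD\nu}P\Big)^2-\frac\tau{\alpha-1}\Big(\frac\alpha S\sum\nu^{\alpha-1}\xi\Big)^2.$$
Put $S'=\sum\nu^{2-\alpha}$, $\pi=\nu^{2-\alpha}/S'$ and $Z=SS'$. Cauchy–Schwarz gives $Z\ge1$. Dropping the last two terms above, we get
$$\xi^TD\xi\ge-\frac\kappa Z\sum\frac{\xi^2}\pi\qquad\text{whenever }\sum\xi=0.\tag{4}$$
We now bound $\pi^TD\pi$ from both sides.

*Upper bound.* The matrix $\operatorname{diag}(\sqrt\pi)\,D\operatorname{diag}(\sqrt\pi)$ has zero diagonal. Its compression to the orthogonal complement of the unit vector $\sqrt\pi$ therefore has trace $-\pi^TD\pi$. This compression has at most $m$ negative eigenvalues, and by (4) each is at least $-\kappa$. Hence $\pi^TD\pi\le m\kappa$.

*Lower bound.* Take $\xi=\pi-\nu$. Then
$$\frac1S\sum\nu^{\alpha-1}\xi=\frac1Z-1\le0,\qquad\sum\frac{\xi^2}\pi=Z-1.$$
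So $\xi^TD\nu\ge0$ by (3), and $\xi^TD\xi\ge-\kappa$ by (4). Hence
$$\pi^TD\pi=P+2\xi^TD\nu+\xi^TD\xi\ge P-\kappa.$$

Together these give $P\le(m+1)\kappa$, contradicting the choice of $\tau$. ∎

**Proof of Theorem 1.** Fix a tuple $u=(u_1,\dots,u_t)$ of distinct codewords. Let
$$V=C\setminus\{u_1,\dots,u_t\},\qquad F(x_1,\dots,x_s)=W(u,x_1,\dots,x_s).$$
By Lemma 6 we may take $d=(1-o(1))Rn/L_j$.

We have $D_\nu(x,y)=\sum_iM_i(x_i,y_i)$, where $M_i(a,a')$ is the probability that
$$u_{1,i},\dots,u_{t,i},\ a,\ a',\ Z_{3,i},\dots,Z_{s,i},\ Y_i$$
are distinct. The matrix $M_i$ vanishes unless $i$ is one of the $r(u)$ coordinates where the words of $u$ are pairwise different. In that case it is symmetric, is supported on the $b-t$ unused symbols, and has trace zero. So it has at most $b-t-1$ negative eigenvalues.

The number of negative eigenvalues is subadditive and does not increase under linear substitution. Thus Lemma 7 applies with $m(u)=(b-t-1)r(u)$. For fixed $\alpha$ and $\varepsilon$ it gives
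$$\mathbb E_{x\in V^s}W(u,x)\ge d\Big(1-\tbinom s2\varepsilon\Big)2^{T/(m(u)+1)},\qquad T=\frac{s(s-1)}\alpha(R+o(1))n,$$
where $T$ does not depend on $u$.

Now average over $u$. The law of $(u,x)$ is within total variation distance $o(1)$ of that of $j$ independent uniform codewords. Hence the left side averages to at most $(p_{j+1}+o(1))n$, and
$$\mathbb E\,m(u)\le(b-t-1)(p_t+o(1))n.$$
The function $m\mapsto2^{T/(m+1)}$ is convex and decreasing. Applying Jensen's inequality and letting $n\to\infty$ gives
$$p_{j+1}\ge\Big(1-\tbinom s2\varepsilon\Big)\frac R{L_j}\,2^{cR/\alpha}.$$
Finally, let $\varepsilon\to0$ and $\alpha\to1$. ∎

**Proof of Corollary 2.** Take $b=k$, $s=2$ and $t=k-4$. Then $K_{k-2}=k!/k^{k-1}=24p_{k-4}/k^3$, so $cK_{k-2}=16/k^3$. For $y=R/K_{k-2}$, Theorem 1 gives
$$1\ge y\,2^{16y/k^3}\ge y+\frac{16\ln2}{k^3}\,y^2.$$
If $y>1-8/k^3\ge7/8$, the last term exceeds $8/k^3$, a contradiction. ∎

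## 4. Proof of the conjecture

Let $e_i$ be the $i$-th elementary symmetric polynomial. Write $q_{-a}$ and $q_{-a,-a'}$ for the vector $q$ with the indicated entries deleted. For distributions $q,f$ on $[b]$, put
$$\Phi_j(q,f)=j!\sum_af_a\,e_j(q_{-a}).$$
This is the probability that $j$ samples from $q$ and one from $f$, all independent, are distinct.

To each pair $a<a'$ associate the numbers
$$z=q_a-q_{a'},\qquad w=f_a-f_{a'},\qquad \mu_i=\frac{b^i\,e_i(q_{-a,-a'})}{\binom{b-2}i},$$
$$A=\sum_{i=1}^{j-1}i\mu_{i-1},\qquad B=j\mu_{j-1}.$$
Here $\mu_0=1$. Maclaurin's inequalities give
$$\frac b{b-2}\ge\mu_1\ge\mu_2^{1/2}\ge\mu_3^{1/3}\ge\cdots.\tag{5}$$

**Lemma 8.** We have
$$\frac{\Phi_j(q,f)}{p_{j+1}}=1-\frac1{b-1}\sum_{a<a'}(Az^2+Bzw).$$

*Proof.* Put $\sigma_i=i!\,e_i(q)/p_i$ and $\psi_a=j!\,e_j(q_{-a})/p_{j+1}$. The average of the $\psi_a$ is $\sigma_j$, and $\psi_a-\psi_{a'}=-\frac b{b-1}\,j\mu_{j-1}z$. Therefore
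$$\frac{\Phi_j(q,f)}{p_{j+1}}=\sum_af_a\psi_a=\sigma_j+\frac1b\sum_{a<a'}w(\psi_a-\psi_{a'})=\sigma_j-\frac1{b-1}\sum_{a<a'}j\mu_{j-1}zw.$$
The same identity with $f=q$, and $i$ in place of $j$, reads
$$\sigma_{i+1}=\sigma_i-\frac1{b-1}\sum_{a<a'}i\mu_{i-1}z^2.$$
Sum this over $1\le i<j$ and use $\sigma_1=1$. ∎

**Lemma 9.** Let $b\ge2j$, and let $q$ be a random distribution with mean $f$. Then $\mathbb E\,\Phi_j(q,f)\le p_{j+1}$.

Equality holds when $q$ is uniform. So, in this range, the quantity $\mathbf M_j$ studied in [DCD] equals $2p_{j+1}$.

*Proof.* Fix a pair $a<a'$. Since $\mathbb Ez=w$,
$$\mathbb E[Az^2+Bzw]=\mathbb E\big[Az^2+(B-4)zw+4w^2\big].$$
By Lemma 8, it suffices to prove $(B-4)^2\le16A$.

Put $\mu=\mu_{j-1}$. By (5) and $b\ge2j$,
$$\mu\le\Big(1+\frac2{b-2}\Big)^{j-1}\le e<\sqrt8,\qquad A\ge1,\qquad A\ge\tbinom j2\min\{1,\mu\}.$$
There are three cases.

- If $B\le8$, then $(B-4)^2\le16\le16A$.
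- If $B>8$ and $\mu\le1$, then $(B-4)^2\le j^2\mu\le8j(j-1)\mu\le16A$.
- If $B>8$ and $\mu>1$, then $(B-4)^2\le(\sqrt8\,j-4)^2\le8(j-1)^2\le16A$. ∎

**Proof of Theorem 3 for $b\ge2j$.** We use prefix subcodes as in [DGR, GR, CD]. Fix $0<\lambda<\min\{1,R/\Lambda_j\}$ and put $\ell=\lfloor\lambda n\rfloor$.

Draw a uniform codeword $X$. Independently for each $i\le\ell$, draw a uniform $(j-1)$-subset $\omega_i\subset[b]$ containing the $i$-th symbol of $X$. Given $\omega$, the word $X$ is uniform on
$$C_\omega=\{x\in C:x_i\in\omega_i\text{ for all }i\le\ell\}.$$
Each $\omega$ has probability $|C_\omega|/\big(N\binom{b-1}{j-2}^\ell\big)$, and there are $\binom b{j-1}^\ell$ choices of $\omega$. Hence
$$\mathbb E\,|C_\omega|^{-1}\le2^{\ell\Lambda_j}/N=o(1).$$
So $j$ independent uniform elements of $C_\omega$ are distinct with probability $1-o(1)$.

For these words, the first $\ell$ coordinates contribute nothing to $W$. In any other coordinate $i$, the symbol distribution of $C_\omega$ has mean $f_i$. By Lemma 9, that coordinate contributes at most $p_{j+1}$ to $\mathbb EW$.

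Now (2) gives $R\le(1-\lambda)K_j$. Since $R>0$, this forces $R<\Lambda_j$. Letting $\lambda\to R/\Lambda_j$ gives (1). ∎

**Proof of Theorem 3 for $b<2j$.** Put $m=j-1$, so that $m\ge2$ and $m+3\le b\le2m+1$. We use Theorem 1 with $t=0$, where $c=m(m+1)/(b-1)$. Let
$$\beta=c\ln(b/m),\qquad y=K_j/\Lambda_j.$$

First, $\beta\ge9/7$. The function $m(m+1)\ln(b/m)-\frac97(b-1)$ is concave in $b$, so it suffices to check the endpoints. At $b=m+3$, the inequality $\ln(1+3/m)\ge6/(2m+3)$ gives
$$\beta\ge6\cdot\frac m{2m+3}\cdot\frac{m+1}{m+2}\ge\frac97.$$
For $m=2$ the endpoints coincide. For $m\ge3$ and $b=2m+1$, we have $\beta\ge2\ln2>9/7$.

Second, $y<4/7$. We have
$$p_{j+1}=p_j\frac{b-j}b,\qquad\ln\frac bm\ge\frac{b-j}b,\qquad L_j\le\log m,\qquad p_j\le e^{-jm/(2b)}\le e^{-m/4}.$$
Thus $y\le e^{-m/4}\ln m\le e^{-m/4}m/e\le4/e^2<4/7$.

It follows that $\beta y>y+y^2/2\ge(1+y)\ln(1+y)$. The right side of (1) is $R^*=K_j/(1+y)$, and
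$$R^*2^{cR^*}=\frac{K_j}{1+y}\,e^{\beta y/(1+y)}>K_j.$$
Theorem 1 therefore gives $R<R^*$. ∎

## 5. Proof of Theorem 4

If all $f_i$ are uniform, then $W(x,x')$ is proportional to the Hamming distance, and the linear programming bound [Aa] applies. Rate–distance arguments of this kind appear in [Ar] and [DCD, §5]. The difficulty is to allow arbitrary $f_i$ without loss.

Alrabiah and Guruswami [AG] derived the linear programming bounds from the "pretty good measurement". We use their idea, with states adapted to each $f_i$.

We need one external result. For positive semidefinite matrices $\sigma\preceq\rho$ on a tensor product, put
$$Q(\sigma,\rho)=\operatorname{tr}(\sigma\rho^{-1/2}\sigma\rho^{-1/2}),$$
with inverses taken on the support. Then $Q$ does not increase when the same partial trace is applied to both arguments. This is data processing for the sandwiched Rényi divergence of order 2 [FL].

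Write $\theta=\theta(\gamma)$ and assume $R>h_b(\gamma)$. Fix $\eta>0$ so small that $\gamma+2\eta<1-1/b$ and $h_b(\gamma+2\eta)<R-\eta$.

### Step 1: regularization

We use an energy-increment argument. For nonempty $E\subseteq C$, let $\mathbf f(E)\in\mathbb R^{bn}$ list the symbol frequencies of $E$. Note that $\|\mathbf f(E)\|^2\le n$.

Replace $C$ by a nonempty subset maximizing $\log|E|+\eta\|\mathbf f(E)\|^2$, and redefine $N$, $f_i$ and $W$ accordingly. Now $\log N\ge(R-\eta-o(1))n$.

Let $E\subset C$ have density $\beta\in(0,1)$. Apply maximality to $E$ and to $C\setminus E$, and average with weights $\beta$ and $1-\beta$. This gives
$$\eta\beta\,\|\mathbf f(E)-\mathbf f(C)\|^2\le h_2(\beta)\le1.$$
Suppose $g_i:[b]\to[0,1]$ are such that $\sum_ig_i(x_i)$ has mean at most $\gamma n$ on $C$. Let $E$ be the set where this sum exceeds $(\gamma+\eta)n$. If $E$ is nonempty, Cauchy–Schwarz gives $\|\mathbf f(E)-\mathbf f(C)\|^2\ge\eta^2n/b$. Hence
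$$\Pr_{x\in C}\Big[\sum_ig_i(x_i)>(\gamma+\eta)n\Big]\le\frac b{\eta^3n}.\tag{6}$$

### Step 2: vectors for one coordinate

Fix $i$ and write $f=f_i$. Define
$$v=\sqrt f,\qquad\delta(z)=\sqrt{\theta z^2+(1-\theta)z}-\sqrt\theta\,z,\qquad S=\sqrt\theta\,vv^T+\operatorname{diag}(\delta(f_a)).$$
Then $S\succeq0$ and
$$(S_{aa'})^2=\theta f_af_{a'}+(1-\theta)f_a\mathbf 1_{a=a'}.$$
So column $a$ of $S$ has the form $\sqrt{f_a}\,\phi_{i,a}$ with $\phi_{i,a}$ a unit vector. Moreover, $\sum_af_a\phi_{i,a}\phi_{i,a}^T=S^2$.

The function $z\delta(z)$ is convex. Indeed, its second derivative is
$$\sqrt\theta\,\frac{(1-y)^3(3+y)}{4y},\qquad y=\sqrt{\frac{\theta z}{\theta z+1-\theta}}\in(0,1).$$
Direct substitution gives $\delta(1/b)=\sqrt{\gamma/(b-1)}$. By Jensen's inequality,
$$v^TSv=\sqrt\theta+\sum_af_a\delta(f_a)\ge\sqrt\theta+\delta(1/b)=\sqrt{1-\gamma}.$$
Thus $v^TS^2v\ge1-\gamma$. Setting $g_i(a)=1-\langle v,\phi_{i,a}\rangle^2$, we obtain
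$$\sum_af_a\,g_i(a)\le\gamma.\tag{7}$$

### Step 3: a coupling

For $x\in C$, put
$$\Psi_x=\bigotimes_i\phi_{i,x_i},\qquad\rho=\frac1N\sum_{x\in C}\Psi_x\Psi_x^T,\qquad m_x=N^{-1/2}\rho^{-1/2}\Psi_x.$$
Then $\sum_xm_xm_x^T$ is the projection onto the support of $\rho$. Consequently,
$$\Pr[X=x,\ X'=x']=\frac1N\langle m_{x'},\Psi_x\rangle^2$$
defines a symmetric distribution on $C^2$ with uniform marginals.

Fix $i$ and $a$, and let $\sigma=N^{-1}\sum_{x:x_i=a}\Psi_x\Psi_x^T$. Then $\Pr[X_i=X_i'=a]=Q(\sigma,\rho)$. Tracing out all factors except the $i$-th sends $\rho$ to $S^2$ and $\sigma$ to $S\mathbf 1_a\mathbf 1_a^TS$, where $\mathbf 1_a$ is a standard basis vector. Data processing gives $Q(\sigma,\rho)\ge(S_{aa})^2$. Therefore
$$\Pr[X_i=a,\ X'_i\ne a]\le\theta f_a(1-f_a).\tag{8}$$

### Step 4: the two words are almost always distinct

In each tensor factor, extend $\sqrt{f_i}$ to an orthonormal basis. Let $\Pi$ project onto the span of the product basis vectors in which at most $(\gamma+2\eta)n$ factors differ from $\sqrt{f_i}$. The volume bound for Hamming balls gives
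$$\operatorname{rank}\Pi\le2^{nh_b(\gamma+2\eta)}=o(N).$$

The number $\|(I-\Pi)\Psi_x\|^2$ is the probability that a sum of independent Bernoulli variables with means $g_i(x_i)$ exceeds $(\gamma+2\eta)n$. By (6), (7) and Chebyshev's inequality, its average over $x\in C$ is $o(1)$. Since $\sum_xm_xm_x^T\preceq I$,
$$\Pr[X=X']=\frac1N\sum_x\langle m_x,\Psi_x\rangle^2\le\frac2N\sum_x\Big(\|\Pi m_x\|^2+\|(I-\Pi)\Psi_x\|^2\Big)\le\frac{2\operatorname{rank}\Pi}N+o(1)=o(1).$$

### Step 5: conclusion

By symmetry and (8), the contribution of coordinate $i$ to $\mathbb EW(X,X')$ is
$$\sum_{a\ne a'}\Pr[X_i=a,X_i'=a'](1-f_a-f_{a'})=\sum_a\Pr[X_i=a,X_i'\ne a](1-2f_a)\le\theta\sum_a\chi(f_a),$$
where $\chi(z)=z(1-z)\max\{1-2z,0\}$.

The function $\chi$ is concave on $[0,\frac12]$ and zero on $[\frac12,1]$. Its tangent at $1/b$ takes the value $(1-1/b)^2(1-4/b)\ge0$ at $z=1$. So this tangent dominates $\chi$ on all of $[0,1]$, and
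$$\sum_a\chi(f_a)\le b\,\chi(1/b)=p_3.$$
Now (2) gives $R-\eta\le\theta K_2$. Letting $\eta\to0$ completes the proof. ∎

## 6. Proof of Theorem 5

For every pair except $(13,6)$ and $(14,6)$, apply Theorem 1 with $t=0$ and $j=k-2$. Each listed value $U$ satisfies
$$U\,2^{(k-2)(k-3)U/(b-1)}\ge p_{k-1}\log(b-k+2),$$
as one checks by substitution. Hence $R\le U$.

The two remaining entries follow by substitution in the next proposition.

**Proposition 10.** For $k=6$ and $b\in\{13,14\}$, we have $R\le K_4(1-R/\log b)^3$.

*Proof.* Fix $0<\lambda<R/\log b$ and draw a uniform codeword $X$. Generate a *neighbour* of $X$ as follows. Choose $I\subseteq[n]$ by including each coordinate independently with probability $\lambda$. Then choose a uniform codeword agreeing with $X$ on $I$.

Generate three neighbours, independently given $X$. Any two of the four words coincide with probability at most $\mathbb E\min\{1,b^{|I|}/N\}=o(1)$. By (2), it suffices to show that each coordinate $i$ contributes at most $(1-\lambda)^3p_5$ to $\mathbb EW$. Write $f=f_i$ and $v=\sum_a(f_a-1/b)^2$.

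*Collisions with $X$.* Let $\zeta(z)=z(1-z)^2$ for $z\le\frac13$, and $\zeta(z)=\frac4{27}$ for $z\ge\frac13$. Both $\zeta(z)$ and $(1-z)\zeta(z)$ are concave on $[0,1]$, and the latter dominates $z(1-z)^3$.

Let $q$ be the law of a neighbour's $i$-th symbol given $X$. Let $g$ be the law of $X_i$ given $(I,X_I)$, where $I$ is conditioned to omit $i$. Then $\mathbb Eg=f$. On the event $X_i=a$ we have $1-q_a=(1-\lambda)\mathbb E[1-g_a\mid X]$. Two applications of Jensen's inequality give
$$\mathbb E\big[\mathbf 1_{X_i=a}(1-q_a)^3\big]\le(1-\lambda)^3\,\mathbb E\big[g_a(1-g_a)^3\big]\le(1-\lambda)^3(1-f_a)\zeta(f_a).\tag{9}$$

*Other collisions.* Condition on $X$, with $X_i=a$, and on the three neighbours and $Y$ all avoiding $a$ in coordinate $i$. Their symbols are then distinct with probability $\Phi_3(q',f')$, where $q'$ and $f'$ are the conditioned laws on $b-1\ge12$ symbols.

Put $p'=p_5(1-1/b)^{-4}$. Maclaurin's inequality gives $\Phi_3(q',f')/p'\le(12/11)^3<1.3$.

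We also apply Lemma 8 on this smaller alphabet. By (5), $\mu_2\le\mu_1^2$ and $\mu_1\le1.2$. Hence
$$Az^2+Bzw\ge-\frac{9\mu_1^4}{4(1+2\mu_1)}\,w^2\ge-1.375\,w^2,\qquad\sum w^2\le\frac{(b-1)v}{(1-f_a)^2}.$$
This gives $\Phi_3(q',f')/p'\le1+1.5\,v/(1-f_a)^2$.

Let $H(z)=(1-z)^2\zeta(z)$. By concavity, $1.5\sum_a\zeta(f_a)\le1.5(1-1/b)^2<1.3$. Combining these estimates with (9), it remains to prove
$$\min\Big\{1.3\sum_aH(f_a),\ \ \sum_aH(f_a)+1.3v\Big\}\le(1-1/b)^4.\tag{10}$$

*Proof of (10).* Let $\Delta$ be the tangent to $H$ at $1/b$, minus $H$. Then
$$\sum_aH(f_a)=(1-1/b)^4-\sum_a\Delta(f_a).$$
The function $H$ is continuously differentiable. Its second derivative is $(1-z)^2(20z-8)$ below $\frac13$ and $\frac8{27}$ above, so it is nondecreasing. Hence $\Delta(z)/(z-1/b)^2$ is nonincreasing.

For both values of $b$, we have $\Delta(0.45)>0.19>1.3(0.45-1/b)^2$. Thus $\Delta(z)\ge1.3(z-1/b)^2$ on $[0,0.45]$. On $[0.45,1]$ the function $\Delta$ is increasing, so $\Delta>0.19$ there.

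If all $f_a\le0.45$, the second term in (10) is at most $(1-1/b)^4$. Otherwise the first term is at most $1.3\big((1-1/b)^4-0.19\big)<(1-1/b)^4$. ∎
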